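# Exact scaling laws at the synchronization threshold of coupled logistic maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the nonlinear dynamics of a lattice of Ulam maps, $x\mapsto4x(1-x)$, near the threshold of complete synchronization. Under a spectral condition on the coupling, we prove that the inverse square of a normalized transversal amplitude follows an Ornstein–Uhlenbeck process driven by one-sided stable noise of index $1/2$. At the threshold, a set of initial states of positive volume synchronizes, with an amplitude of order $1/t$. Just outside the synchronization domain, the amplitude is half-Gaussian and the mean distance to the synchronization manifold is asymptotically $\sqrt N\lambda/\pi$, where $N$ is the lattice size and $\lambda$ the transversal Lyapunov exponent. We also obtain the limit distributions of the distance and of the laminar phases. The latter has exponent $1/2$, which differs from both the generic value $3/2$ and the value $1$ reported numerically.

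## I. Introduction

Coupled map lattices are a standard setting for complete synchronization, the regime in which all sites follow one chaotic orbit. For most local maps, its loss of stability is well understood. Finite-time transversal exponents fluctuate, the logarithm of the distance to the synchronization manifold (SM) performs a random walk, and laminar phases have a power-law distribution with exponent $3/2$ [1,2]. The Ulam map $f(x)=4x(1-x)$ is an exception.

We consider $N$ such maps evolving by
$$x_{t+1}=A\,f(x_t),\qquad x_t\in\mathbb R^N,\tag{1}$$
where $f$ acts on each component, $A$ is symmetric and $A\mathbf 1=\mathbf 1$. The main example is a ring in which $A$ has diagonal entries $1-\varepsilon$ and off-diagonal entries decaying with distance as a power $-\alpha$. The distance to the SM is $d=[\sum_i(x^{(i)}-\bar x)^2]^{1/2}$, where $\bar x$ is the mean over sites.

Anteneodo, Batista and Viana [3] showed that the finite-time transversal exponents of this ring inherit the non-Gaussian law of the single map [4]. Beyond the threshold they measured a mean distance linear in $\lambda$, a density of $\ln d$ growing roughly like $d$, and a laminar exponent close to $1$. They did not derive these laws. The anomalous finite-time statistics arise because $\ln|f'|-\ln2$ is a coboundary, as recently discussed by Defaveri and Smith [5].

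For two Ulam maps, Cencini and Torcini [6] also observed a linear onset and fitted an exponential to the distribution of the distance. That form had been derived by statistical arguments for symmetric tent maps, as they recall. The degenerate transition for two maps goes back to Kuznetsov and Pikovsky [7]. We could not consult that paper, and claim no priority for a heuristic stationary law when $N=2$. We know of no earlier proof of a limit law at this threshold, for any $N$.

Here we derive the full time-dependent law from the deterministic equations, with no assumption of randomness beyond the initial state. We use the method of standard pairs [8]. Stable limits are known for fast–slow maps whose fast part is autonomous [9]. In our problem the slow variable acts back on the fast one, and does so most strongly at the critical point of $f$, where the noise is produced.

## II. Transversal amplitude

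Let $|v|^2=N^{-1}\sum_iv_i^2$, and write
$$\mathbf 1-2x=\cos\theta\,\mathbf 1+\sin\theta\,w,\qquad w\perp\mathbf 1,\quad 0<\theta<\pi .$$
With the amplitude $r=|w|$, we have
$$d=\tfrac12\sqrt N\,r\sin\theta.\tag{2}$$
Let $M$ be the restriction of $2A$ to $\mathbf 1^\perp$. The largest transversal exponent is $\lambda=\ln\|M\|$. Let $P$ be the orthogonal projection onto the critical space $E$, spanned by the eigenvectors of $M$ with eigenvalues $\pm e^\lambda$. Products of vectors are taken componentwise. We assume throughout:

**(H)** $\|M(1-P)\|\le\rho e^\lambda$ for a fixed $\rho<1$, and $P(v^2)=0$ for all $v\in E$.

On a ring, (H) holds when $E$ consists of the wave numbers $\pm k$ and $3k\not\equiv0\pmod N$, since $v^2$ then contains only the wave numbers $0$ and $\pm2k$. This covers the ring studied in [3], and also $N=2$.

In the variable $u=1-2x$ the local map is $2u^2-1$. Separating the mean from the rest turns Eq. (1) into the exact map $F:(\theta,w)\mapsto(\theta',w')$,
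$$\cos\frac{\theta'}2=s\equiv\sqrt{\cos^2\theta+r^2\sin^2\theta},\qquad
w'=\frac{M\,[\,w\cos\theta+\frac12Q(w)\sin\theta\,]}{s\sqrt{1-r^2}},\tag{3}$$
where $Q(w)=w^2-r^2\mathbf 1$. On the SM, $\theta$ follows the tent map $T\theta=\min(2\theta,2\pi-2\theta)$. The linearized transversal dynamics is $w'=\pm Mw$, so the fluctuations of the finite-time exponents have been absorbed into the factor $\sin\theta$.

Define
$$p=Pw,\quad z=w-p,\quad Z=|p|^{-2},\quad\zeta=|z|/|p|,\quad h=|p|\,|\tan\theta|,\quad\chi=h\zeta(1+\zeta).$$
Constants $c,C>0$ depend only on $N$, $\rho$ and the number $K$ in Theorem 1.

**Lemma 1.** *There is $\rho_1<1$ such that, if $|\lambda|$, $r$ and $\chi$ are small enough,*
$$Z'=e^{-2\lambda+\eta}(Z+\tan^2\theta),\qquad|\eta|\le C(r^2+\chi),\tag{4}$$
$$\zeta'\le\rho_1\zeta+Ch,\qquad|z'|\le\rho_1|z|+C|p|\min(1,h).\tag{5}$$

*Proof.* By Eq. (3),
$$w'=\pm\frac{M[w+\frac12Q\tan\theta]}{\sqrt{(1-r^2)(1+h^2+h^2\zeta^2)}}.$$
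By (H), $PQ=P(2pz+z^2)$, so the $E$-component of the numerator has norm $e^\lambda|p|(1+O(\chi))$. Also $1+h^2+h^2\zeta^2=(1+h^2)(1+O(\chi))$ and $Z(1+h^2)=Z+\tan^2\theta$. This gives (4).

The other component has norm at most $\rho e^\lambda|p|[\zeta+Ch(1+\zeta)^2]$. Here $h(1+\zeta)^2\le4h+2\chi\zeta$, as one checks separately for $\zeta\le1$ and $\zeta>1$. This gives the bound on $\zeta'$. Multiplying it by $|p'|=e^{\lambda-\eta/2}|p|/\sqrt{1+h^2}$ gives the bound on $|z'|$. ∎

Thus $Z$ accumulates the kicks $\tan^2\theta_t$. For uniform $\theta$, a kick exceeds a large value $y$ with probability about $2/(\pi\sqrt y)$, which suggests a stable law. This is not yet a proof, because the largest kicks occur where $F$ is not close to the tent map.

## III. Distribution of the transversal amplitude

Let $S$ be the increasing Lévy process with $\mathbb E e^{-qS_t}=e^{-2t\sqrt{q/\pi}}$, and put
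$$Y_t=e^{-2\lambda t}Z_0+\int_0^te^{-2\lambda(t-u)}\,dS_u .$$
Let $G$ be a standard Gaussian variable. Since $\mathbb Ee^{-q/G^2}=e^{-\sqrt{2q}}$, comparison of Laplace transforms gives
$$Y_t\overset{\rm law}{=}e^{-2\lambda t}Z_0+\frac2\pi\Big(\frac{1-e^{-\lambda t}}{\lambda}\Big)^2\frac1{G^2}.\tag{6}$$
For $\lambda=0$ the fraction in parentheses is read as $t$. We fix $\gamma=10^{-3}$, without trying to optimize it.

**Theorem 1.** *Fix $K$ and let $r_*$ be small enough. Suppose that $|\lambda|\le r_*$, $0<|p_0|\le r_*$, $|z_0|\le K|p_0|$, and that $\theta_0$ is uniform on $(0,\pi)$. Put $n_k=k+1/r_*$ and $\Delta_k=|\lambda|+1/n_k$.*

*The orbit, the process $S$ and times $t_0<t_1<\cdots$ can be defined on one probability space so that the following holds on an event $\Omega_*$ of probability at least $1-Cr_*^\gamma$. For all $k\le|\lambda|^{-1-\gamma}$ (all $k$ if $\lambda=0$) and all $t_k\le t\le t_{k+1}$,*
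$$(1-r_*^\gamma)Y_{3k}\le Z_t\le(1+r_*^\gamma)Y_{3k+3},\tag{7}$$
$$|t_k-3k|\le C\Delta_k^{-1+20\gamma},\qquad r_t\le C\Delta_k^{1-\gamma}.\tag{8}$$

The rest of this section proves the theorem. We set $\kappa=1/20$ and $\varphi=\theta-\pi/2$, and let $\delta\ge|\lambda|$ be small.

### A. Iteration of curves

Let $J=[\pi/3,2\pi/3]$, $J^+=[\pi/4,3\pi/4]$ and $J^{++}=[\pi/6,5\pi/6]$. A *curve* $\Gamma$ is a $C^2$ graph $w(\theta)$ carrying a positive $C^1$ density $\psi(\theta)$. Its roughness at length $L$ is
$$\|\Gamma\|_L=\sup\max\big\{L|w_\theta|/\delta,\ L^2|w_{\theta\theta}|/\delta,\ L|(\ln\psi)_\theta|/\delta^{\kappa/2}\big\}.$$
For a curve over $J^+$, let $\nu_\Gamma$ be the normalized measure on its part over $J$. Such a curve is *standard* if $|w|\le3\delta$ and $\|\Gamma\|_1\le1$.

The map $T^\tau$ sends each dyadic subinterval of $[0,\pi]$ of length $\pi2^{-\tau}$ affinely onto $[0,\pi]$. The preimage $I$ of $J$ in that subinterval, its middle third, is a *cell of order* $\tau$. Let $I^{++}$ be the preimage of $J^{++}$. Since $\pi/2$ is a dyadic point,
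$$\operatorname{dist}(T^iI^{++},\pi/2)\ge2^{i-\tau}\pi/6\qquad(i<\tau).\tag{9}$$
Let $\omega$ be the smallest of these distances.

**Lemma 2.** *Suppose that $\tau\le2\log_2(1/\delta)$ and $\epsilon\equiv(\tau\delta+2^\tau\delta^2)/\omega\le\delta^{3\kappa/4}$. Let $\Gamma$ be a curve over $I^{++}$ with $|w|=O(\delta)$ and $\|\Gamma\|_{2^{-\tau}}\le1/4$.*

*Then $F^\tau$ maps a subarc of $\Gamma$ onto a curve $\Gamma'$ over $J^+$ with $\|\Gamma'\|_1\le1/2$. Along the way, $|w_i|=O(\delta)$ and $\theta_i\in T^iI^{++}$. The part that lands over $J$ starts over an interval $\tilde I$ whose endpoints are within $O(\delta^2/\omega)$ of those of $I$.*

*Proof.* Put $W=w/\delta$. For bounded $W$ and $|\varphi|\gg\delta$, Eq. (3) gives
$$\theta'=T\theta+O(\delta^2/|\varphi|),\qquad W'=\pm MW+O(\delta/|\varphi|).$$
The remainders obey the same bounds after up to two differentiations, with an extra factor $1/|\varphi|$ for each $\theta$-derivative.

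At step $i$, use the coordinate $\xi=T^{\tau-i}\theta$ on $T^iI^{++}$. A $\xi$-derivative brings a factor $2^{i-\tau}$, which is $O(|\varphi|)$ by (9). Step $i$ is therefore the linear map $(\xi,W)\mapsto(\xi,\pm MW)$, plus a perturbation whose two components have $C^2$ norms $O(2^{\tau-i}\delta^2/\omega)$ and $O(\delta/\omega)$.

These norms sum to $O(\epsilon)$, and $\|M^i\|\le1+o(1)$ for $i\le\tau$. By induction and the chain rule, orbits starting near $\xi\in J^+$ stay in the required intervals, and $F^\tau$ is $O(\epsilon)$-close in $C^2$ to $(\xi,\pm M^\tau W)$. The total displacement of $\xi$ is $O(2^\tau\delta^2/\omega)$, which locates $\tilde I$.

The first two derivatives of $W$ along the image are at most $1/4+o(1)$. The logarithmic derivative of its density is at most $(1/4+o(1))\delta^{\kappa/2}+O(\epsilon)$. ∎

### B. One excursion

**Lemma 3.** *For a standard curve $\Gamma$ there are random points $X,X'$, a random curve $\Gamma'$ over $J^+$, and random numbers $\tau,\sigma$ with these properties.*

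*(a) $X$ has law $\nu_\Gamma$ and $\sigma$ has the law of $S_3$. Given $(\Gamma',\tau,\sigma)$, the point $X'$ has law $\nu_{\Gamma'}$.*

*(b) $\|\Gamma'\|_1\le1/2$, $\ 2\le\tau\le2\log_2(1/\delta)$, and $\mathbb E\tau=3+O(\delta^{\kappa/2})$.*

*(c) Outside a failure event of probability $O(\delta^{1+\kappa/2})$, we have $X'=F^\tau X$ and $\sigma\le\delta^{-2-\kappa}$, and the orbit of $X$ satisfies $|w_i|=O(\delta)$ and*
$$\sum_{i<\tau}|\tan\theta_i|\le C(1+\sqrt\sigma),\qquad\sum_{1\le i<\tau}|\tan\theta_i|\le\delta^{-1/3},\tag{10}$$
$$\Big|\sum_{i<\tau}\tan^2\theta_i-\sigma\Big|\le C\delta^{\kappa/2}\sigma+C(1+\sigma)\mathbb 1\{\sigma\le C_1\delta^{-2+2\kappa}\}.\tag{11}$$

*Proof.* Choose $j_0$ with $2^{-j_0}\asymp\delta^{1-\kappa}$, and let $\varphi_0=\pi2^{-j_0}/3$.

*Shallow passages.* The cells $\pi2^{-\tau}/3\le\pm\varphi\le2\pi2^{-\tau}/3$, for $2\le\tau\le j_0$, tile the part of $J$ where $|\varphi|\ge\varphi_0$. For them $\omega\asymp2^{-\tau}$, so Lemma 2 applies. Their iterates with $1\le i<\tau$ stay at least $\pi/12$ from $\pi/2$. The endpoint shifts add up to $O(\delta^22^{j_0})=O(\delta^{1+\kappa})$.

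*Deep passages.* Discard $|\varphi|<\delta^{1+\kappa}$, and treat each sign of $\varphi$ separately on $\delta^{1+\kappa}\le|\varphi|\le\varphi_0$. Along $\Gamma$,
$$(s^2)_\varphi=2\varphi(1+o(1)),\qquad(s^2)_{\varphi\varphi}=2+o(1),\qquad c(|\varphi|+r)\le s\le C(|\varphi|+\delta).$$
Since $\theta'=\pi-2\arcsin s$, the first iterate is a graph over $\theta'$, and Eq. (3) yields
$$|\theta'_\varphi|\asymp|\varphi|/s\ge c\delta^\kappa,\qquad|\theta'_{\varphi\varphi}|\le C|\theta'_\varphi|/|\varphi|,\qquad|\partial_\varphi^jw'|\le C\delta|\varphi|^{-j}\quad(j\le2).$$
Over a $\theta'$-interval of length $L=O(\delta^{1+3\kappa})$, both $|\varphi|$ and the image density therefore vary by a factor $1+O(\delta^\kappa)$. The image has roughness $O(\delta^{\kappa/2})$ at such lengths.

Choose $j_1,j_2$ with $2^{-j_1}\asymp\delta^{1+3\kappa}$ and $2^{-j_2}\asymp\delta^{1+5\kappa}$. Keep the dyadic intervals of order $j_1$ that lie within the image. This loses a mass $O(\delta^{1+2\kappa})$. In each kept interval, take its middle third and the middle thirds of its two end subintervals of each order $j_1+1,\dots,j_2$. These cells tile all but a fraction $O(\delta^{2\kappa})$ of it.

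The cells lie within $C\delta^{1-\kappa}$ of $\pi$, so their iterates stay far from $\pi/2$ as long as $2^i\le c\delta^{-1+\kappa}$. For later iterates we use (9), and obtain $\omega\ge c\delta^{6\kappa}$. Lemma 2 applies with $\epsilon=O(\delta^{1-11\kappa})$. We let $\tau$ be the order of the cell plus one. The deep zone has mass $O(\delta^{1-\kappa})$, so the untiled parts and the endpoint shifts together involve a mass $O(\delta^{1+\kappa})$.

*Coupling.* For each cell, restrict the measure carried by $\Gamma$ to the arc that lands over $J$. The sum of these restrictions differs from $\nu_\Gamma$ by $O(\delta^{1+\kappa})$ in total variation. Small overlaps between arcs are included in this error.

Choose a cell with probability proportional to the mass of its arc, and a point $\tilde X$ from that arc. Let $X'=F^\tau\tilde X$, and let $\Gamma'$ be the image curve. We can couple $\tilde X$ with a point $X$ of law $\nu_\Gamma$ so that they differ with probability $O(\delta^{1+\kappa})$.

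The density of $\nu_\Gamma$ is $(3/\pi)(1+O(\delta^{\kappa/2}))$. The shallow cells of order $\tau$ thus have probability $2^{1-\tau}(1+O(\delta^{\kappa/2}))$. Since $\sum_{\tau\ge2}\tau2^{1-\tau}=3$, part (b) follows.

Label each cell by the value $a$ of $1/|\varphi|$ that corresponds to its midpoint. For all cells $\sum_{i<\tau}|\tan\theta_i|\le Ca$. The second bound in (10) holds because $6\kappa<1/3$. For deep cells, $\sum_{i<\tau}\tan^2\theta_i=a^2(1+O(\delta^\kappa))$. Furthermore $\mathbb P(a>y)\le C/y$ for all $y$, and
$$\mathbb P(a>y)=\frac6{\pi y}\big(1+O(\delta^{\kappa/2})\big)+O(\delta^{1+\kappa})\qquad(y\ge1/\varphi_0).$$
On the other hand,
$$\mathbb P(\sqrt{S_3}>y)=\operatorname{erf}\frac{3}{\sqrt\pi\,y}=\frac6{\pi y}\big(1+O(y^{-2})\big).$$

Generate $\sigma$ from $a$ by quantile coupling, using an independent uniform variable to split the atoms of $a$. Then (a) holds and $a\le C(1+\sqrt\sigma)$. If $C_1\delta^{-2+2\kappa}<\sigma\le\delta^{-2-\kappa}$, with $C_1$ large, the cell is deep and $a^2=\sigma(1+O(\delta^{\kappa/2}))$. Declare failure when $X\ne\tilde X$ or $\sigma>\delta^{-2-\kappa}$. This proves (c). ∎

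### C. Successive excursions

Take $\delta_k=\Delta_k^{1-2\gamma}$. In the range of $k$ considered, $1/\Delta_k\le n_k\le C\Delta_k^{-1-\gamma}$. Consequently
$$\sum_k\delta_k^{1+\kappa/2}\le Cr_*^{20\gamma}.\tag{12}$$

The initial measure lies on a curve with constant $w$ and $\psi$. Apply Lemma 2, with $\delta=\delta_0$, to $J$ and to the middle thirds of the two end dyadic intervals of $[0,\pi]$ of each order up to $\frac12\log_2(1/\delta_0)$. Except with probability $O(\delta_0^{1/2})$, this gives a standard curve $\Gamma_0$ at a time $t_0=O(\ln(1/r_*))$. Before that time $\tan\theta$ is bounded. Hence Lemma 1 gives $\zeta_{t_0}\le C$ and $Z_{t_0}=Z_0(1+O(r_*^{1/2}))$.

Now apply Lemma 3 repeatedly, with $\delta=\delta_k$ at step $k$, and put $t_{k+1}=t_k+\tau_k$. Since $\delta_{k+1}\ge\delta_k/2$, each new curve has the required roughness. It is standard unless $|w|>3\delta_k$ somewhere on it. We call this an *overflow*, and then restart from the curve $w\equiv0$. An overflow requires $|w|>\delta_k$ at the current point $X_k$, because $w$ varies by less than $2\delta_k$ along the curve.

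Given the past curves, times and variables $\sigma_j$, the point $X_k$ has law $\nu_{\Gamma_k}$. The $\sigma_k$ are therefore independent copies of $S_3$. We realize them as $S_{3k+3}-S_{3k}$, filling in $S$ by independent bridges. Until the first failure or overflow, $X_k$ is the true orbit at time $t_k$.

To control the errors, define, with $\delta=\delta_k$,
$$\beta_k=\delta(1+\sqrt{\sigma_k})\mathbb 1\{\sigma_k\le\delta^{-2-\kappa}\},\qquad b_k=\rho_1^k+\sum_{j<k}\rho_1^{k-1-j}\beta_j,$$
$$\begin{aligned}\vartheta_k={}&\delta^{-\kappa/2}\big[\beta_kb_k+\delta^{2/3}(b_k+\beta_k)\big]+\delta^{3/2}\\&+\delta^{\kappa/2}\min(1,\delta^2\sigma_k)+\delta^2(1+\sigma_k)\mathbb 1\{\sigma_k\le C_1\delta^{-2+2\kappa}\}.\end{aligned}$$
The variables $\beta_k$ and $b_k$ are independent, and both are $O(\delta^{-\kappa/2})$. The tail of $S_3$ and the bound $\delta_j/\delta_k\le1+k-j$ give
$$\mathbb E\beta_k\le C\delta\ln(1/\delta),\qquad \mathbb Eb_k\le\rho_1^k+C\delta\ln(1/\delta),$$
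and thus $\mathbb E\vartheta_k\le C\delta^{1+\kappa/2}+C\delta^{1/2}\rho_1^k$.

Let $\Omega_*$ be the event on which the following hold for all $k$ considered.

1. No failure occurs. By (12), this is violated with probability $O(r_*^{20\gamma})$.
2. $\sum_k\vartheta_k\le r_*^{10\gamma}$. By (12) and Markov's inequality, this is violated with probability $O(r_*^{10\gamma})$.
3. The first bound in (8) holds. The conditional means of $\tau_j-3$, for $j<k$, sum to $O(\sum_{j<k}\delta_j^{\kappa/2})=O(\Delta_k^{-1+20\gamma})$. The remaining martingale has increments $O(\ln n_k)$. By Azuma's inequality it stays below $n_k^{2/3}$ for all $k$, except with probability $O(r_*)$.
4. $Y_{3k}\ge\Delta_k^{-2+2\gamma}$. By (6), $Y_{3k}^{-1/2}$ is stochastically smaller than $C\Delta_k(1+|G|)$. A union bound leaves an exceptional probability $O(r_*)$.

We work on $\Omega_*$ and suppose that no overflow has occurred up to step $k$. During excursion $k$, Eq. (10) bounds the sum of the $h_t$ by $C\beta_k$. Without its first term, that sum is at most $C\delta_k^{2/3}$. Induction on $t$ using (5) gives
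$$\zeta_{t_k}\le Cb_k,\qquad\zeta_t\le C(b_k+\beta_k)\quad(t_k\le t\le t_{k+1}).\tag{13}$$
At each stage these bounds give $\chi_t\le C\vartheta_k$, so Lemma 1 applies to the next step. They also show that $r_t^2+\chi_t$, summed over the excursion, is $O(\vartheta_k)$.

Iterate (4) through the excursion, and use (11), $Z_{t_k}\ge(3\delta_k)^{-2}$ and $|\lambda|\tau_k\le\delta_k^{\kappa/2}$. We obtain
$$Z_{t_{k+1}}=e^{-2\lambda\tau_k+O(\vartheta_k)}(Z_{t_k}+\sigma_k).\tag{14}$$
Solving this recursion, with properties 2 and 3, gives $Z_{t_k}=Y_{3k}(1+O(r_*^{10\gamma}))$, and likewise at $t_{k+1}$. By (4), $Z$ is nondecreasing within an excursion up to a factor $1+O(r_*^{10\gamma})$. This proves (7).

Property 4 now gives $|p_t|\le2\Delta_k^{1-\gamma}$. Iterating the second inequality in (5), and using $\Delta_j/\Delta_k\le1+k-j$, gives $|z_t|\le C\Delta_k^{1-\gamma}$. This is the second bound in (8). It implies $r_{t_{k+1}}<\delta_{k+1}$, so there is no overflow at step $k+1$. The induction closes, and Theorem 1 is proved. ∎

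## IV. Consequences of the stable law

### A. Subcritical regime

We first obtain the law at a given time, for either sign of $\lambda$.

**Corollary.** *In the setting of Theorem 1, let $r_*\to0$ and $1/r_*\le t\le|\lambda|^{-1-\gamma}$. Then $r_t^2Y_t\to1$ in probability.*

*Proof.* Let $t$ lie in excursion $k$, and put $\Delta=\Delta_{\lfloor t/3\rfloor}$. By (8), $\Delta_k\asymp\Delta$ and $|3k-t|\le L\equiv C\Delta^{-1+20\gamma}$. Over $[t-2L,t+2L]$, the process $S$ increases by $O(L^2)$ in probability. This is negligible compared with $Y_{3k}\ge\Delta_k^{-2+2\gamma}$, so (7) gives $Z_t/Y_t\to1$.

The same bound shows that the largest $\beta_j$ with $3j$ in this window is $O(\Delta^{18\gamma})$ in probability. Earlier terms contribute to $b_k$ with exponentially small weights. Hence $\zeta_t\to0$ by (13). ∎

Equation (6) is thus the limit law of $r_t^{-2}$. For $\lambda<0$, $|\lambda|\ll|p_0|$ and $t\gg1/|p_0|$, it reduces to
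$$r_t\simeq\sqrt{\frac\pi2}\;\frac{|\lambda|\,|G|}{e^{|\lambda|t}-1}\qquad\text{in law}.$$
An algebraic stage precedes the exponential relaxation seen in [3], and erases the memory of the initial distance.

### B. Critical frontier

At $\lambda=0$ linear stability is inconclusive, but Theorem 1 holds for all times.

**Theorem 2.** *Let $\lambda=0$, and fix $r_*$ and $w_0$ as in Theorem 1. There is a set $B\subset(0,\pi)$, of relative measure at least $1-Cr_*^\gamma$, such that $r_t=t^{-1+o(1)}$ for $\theta_0\in B$. If $\theta_0$ has any probability density on $B$, then*
$$t\,r_t\longrightarrow\sqrt{\pi/2}\,|G|\qquad\text{in law as }t\to\infty.$$
*The basin of the SM fills a fraction of the volume of the tube $r\le r_*$ that tends to $1$ as $r_*\to0$.*

*Proof.* On $\Omega_*$ we have $\sum\vartheta_k<\infty$ and $t_k/3k\to1$. Equation (14) gives, for $j<k$,
$$Z_{t_k}=e^{O(1)}Z_{t_j}+e^{O(\sum_{i\ge j}\vartheta_i)}(S_{3k}-S_{3j}).$$
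Letting first $k$ and then $j$ tend to infinity shows that $Z_{t_k}/S_{3k}\to1$. Almost surely $\ln S_t/\ln t\to2$, by the Borel–Cantelli lemma along $t=2^j$. Together with (5), this gives $r_t=t^{-1+o(1)}$. The proof of the Corollary, now with $t\to\infty$, gives $r_t^2S_t\to1$ in probability on $\Omega_*$.

Let $B=\{\theta_0:\mathbb P(\Omega_*\mid\theta_0)>0\}$. Any density on $B$ is the $\theta_0$-marginal of a measure that is absolutely continuous with respect to $\mathbb P$ and carried by $\Omega_*$. Under such a measure, $S_t/t^2$ still converges in law to $2/(\pi G^2)$. Indeed, the density conditioned on $S$ can be approximated in $L^1$ by functions of $S$ on a bounded time interval, and that part of $S$ does not affect the limit.

Finally, volume is proportional to $\sin^N\theta\,d\theta\,dw$. The condition $|z_0|\le K|p_0|$ excludes a fraction of the tube that is small for large $K$. Fubini's theorem gives the last assertion. ∎

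### C. Supercritical regime

Let $\lambda>0$, and observe one orbit for $n=\lfloor\lambda^{-1-\gamma}\rfloor$ steps. This is a diverging number of relaxation times $1/\lambda$. We take $r_*\to0$ in the setting of Theorem 1, with $|p_0|\ge\lambda^2$. All limits below hold in probability with respect to $\theta_0$.

**Theorem 3.** *The empirical distribution of $(r_t/\lambda,\theta_t)$, $t<n$, converges to that of an independent pair $(R,\Theta)$. Here $\Theta$ is uniform, and $R$ has the density*
$$g(R)=\frac2\pi e^{-R^2/\pi},\qquad R>0.$$
*The rescaled distance $D=2d/(\sqrt N\lambda)$ has the limit density*
$$\frac2{\pi^2}\,e^{-D^2/2\pi}K_0\!\Big(\frac{D^2}{2\pi}\Big),\tag{15}$$
*where $K_0$ is the modified Bessel function. The time average of the distance satisfies*
$$\langle d\rangle/\lambda\longrightarrow\sqrt N/\pi.\tag{16}$$

*Proof.* Put $R_u=(\lambda^2Y_{u/\lambda})^{-1/2}$. By self-similarity, $V=R^{-2}$ solves $dV=-2V\,du+dS_u$, with a new copy of $S$. Its stationary solution is a moving average of independent increments and hence ergodic. By (6), the stationary density of $R$ is $g$.

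Two solutions differ by a multiple of $e^{-2u}$, and $V_0\le\lambda^{-2}$. The initial value is therefore forgotten after a time $O(\ln(1/\lambda))\ll\lambda n$. By (7) and (8), uniformly on $\Omega_*$ for $t_0\le t\le n$,
$$(1-o(1))\inf R_u\le|p_t|/\lambda\le(1+o(1))\sup R_u,\tag{17}$$
with extrema taken over $|u-\lambda t|\le C\lambda^{20\gamma}$. The oscillation of $\ln R$ over a shrinking window tends to zero in probability. The ergodic theorem then shows that $|p_t|/\lambda$ has limit density $g$.

By (5),
$$\sum_{t<n}|z_t|\le C+C\sum_k\Delta_k^{1-\gamma}\beta_k.$$
The right side has bounded mean, so it is $o(\lambda n)$ in probability. We may therefore replace $|p_t|$ by $r_t$.

Next consider any subsequential limit in law, $\mu$, of the empirical distributions. We have $\theta_{t+1}-T\theta_t\to0$ uniformly, and $(r_{t+1}-r_t)/\lambda\to0$ for most $t$. Thus $\mu$ is almost surely invariant under $\mathrm{id}\times T$.

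The angle of each $X_k$ has bounded density. Excursions longer than $L$ occupy a mean fraction $O(L2^{-L})+o(1)$ of the time. Hence the $\theta$-marginal of $\mathbb E\mu$ is absolutely continuous. The uniform law is ergodic for $T$, so it is the only absolutely continuous invariant probability and is extremal. It follows that the $\theta$-marginal of $\mu$ is almost surely uniform. Weighting $\mu$ by any bounded nonnegative function of $R$ leaves its $\theta$-marginal invariant and absolutely continuous. Therefore $\mu$ is a product measure.

By (2), the limit of $D$ is $R\sin\Theta$. The substitution $1/\sin\Theta=\cosh y$ gives (15), and the mean is $\mathbb ER\cdot\mathbb E\sin\Theta=2/\pi$.

To pass to this mean, recall that $|p_t|\le2Y_{3k}^{-1/2}$ during excursion $k$. Also $Y_{3k}^{-1/2}$ is stochastically smaller than $C\Delta_k(1+|G|)$, and $\tau_k$ has conditional mean at most $4$. The excursions with $k\le1/\lambda$ contribute $O(\ln(1/\lambda))=o(\lambda n)$ to the expected sum. The later ones are uniformly integrable on the scale $\lambda$. This proves (16). ∎

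For small $D$, the density of $\ln D$ implied by (15) is asymptotic to $(4/\pi^2)D\ln(1/D)$. This explains the unit slope measured in [3] and adds a logarithmic correction. For large $D$ the decay is Gaussian.

Equation (16) has no adjustable parameter. For the ring of [3], with $N=21$, $\varepsilon=0.8$ and $\alpha=0.9$,
$$e^\lambda=2\Big[0.2+0.8\,\frac{\sum_{m=1}^{10}m^{-0.9}\cos(2\pi m/21)}{\sum_{m=1}^{10}m^{-0.9}}\Big]\simeq1.0257 .$$
Thus $\lambda\simeq0.0254$ and $\sqrt N\lambda/\pi\simeq0.037$, which is the value reported there. Our error bounds are asymptotic and do not by themselves guarantee this agreement.

We now turn to laminar phases, the maximal runs of times at which $d_t\le d_o$. Fix $\ell>0$ and take $d_o=\frac12\sqrt N\,\ell\lambda$. Let $\mathcal N(v)$ be the number of phases in $[0,n)$ longer than $v/\lambda$, and define
$$H_q(x)=\int_0^\infty y^{q-1}\exp\Big(-\frac{y^2}{x^2}+\frac{2y}{\sqrt\pi}\Big)dy .$$

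**Theorem 4.** *There is a positive random variable $\Lambda$ such that*
$$\frac{\mathcal N(v)}{\lambda n}\longrightarrow\ell g(\ell)\,\mathbb P(\Lambda>v)$$
*at every continuity point $v>0$ of its law. For $q>0$,*
$$1-\mathbb Ee^{-q\Lambda}=\frac q{\ell g(\ell)}\int_0^\ell g(x)\frac{H_q(x)}{H_q(\ell)}\,dx.\tag{18}$$
*In particular,*
$$\mathbb P(\Lambda\le v)\sim\frac{2\sqrt2}\pi\,\ell\,v^{1/2}\qquad(v\to0).\tag{19}$$

*Proof.* Let $U_\ell$ be the first time at which $R$ exceeds $\ell$. We compute its law by the martingale method of Hadjiev and Novikov [10]. For each $y>0$,
$$\exp(-y^2e^{2u}V_u+2ye^u/\sqrt\pi)$$
is a martingale. Integrating against $y^{q-1}dy$ shows that $e^{-qu}H_q(R_u)$ is one too. Since $R$ jumps only downward, optional stopping gives
$$\mathbb E_xe^{-qU_\ell}=H_q(x)/H_q(\ell)\qquad(x<\ell).\tag{20}$$
In particular, for stationary $R$ the law of $U_\ell$ is weakly continuous in $\ell$. Put $\mathcal A(v)=\mathbb P(U_\ell>v)$.

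Let $\mathcal A_n(v)$ be the fraction of times $t<n$ for which $d\le d_o$ throughout $[t,t+v/\lambda]$. We claim that $\mathcal A_n(v)\to\mathcal A(v)$ at continuity points. Fix a small $\eta>0$.

Suppose first that $R\le\ell-\eta$ on $[\lambda t-\eta,\lambda t+v+\eta]$. Equation (17) controls $p$, and we must check that $z$ does not cause a burst. Equation (3) gives $\sin\theta_j\le2^{j-i}s_i$ for $j>i$, and $\min(1,h_i)s_i\le2r_i$. Hence, by (5),
$$|z_j|\sin\theta_j\le\rho_1^j|z_0|+C\sum_{i<j}\rho_1^{j-1-i}|p_i|\min(1,2^{j-i+1}r_i).$$
In the window this is $o(\lambda)$, because the recent $|p_i|$ are $O(\lambda)$ and $\sup r_i\to0$. So $d\le d_o$ throughout the window.

Suppose instead that $R>\ell+\eta$ somewhere in $[\lambda t+\eta,\lambda t+v-\eta]$. Since $R_{u-u'}\ge e^{-u'}R_u$ for $u'\ge0$, Eq. (17) gives $|p|>(\ell+\eta/4)\lambda$ for $c_\eta/\lambda$ consecutive steps of the window, with $c_\eta>0$. A burst occurs if $\sin\theta$ is close enough to $1$ at one of those steps. By Theorem 3, blocks of $L$ successive angles have the limit statistics of the tent map. The frequency of blocks that avoid a given neighborhood of $\pi/2$ thus vanishes as $L\to\infty$. Only a vanishing fraction of these windows can lack a burst.

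The ergodic theorem for $R$, followed by $\eta\to0$, proves the claim.

If $L_j$ are the lengths of the laminar phases, then $\mathcal A_n(v)=n^{-1}\sum_j(L_j-v/\lambda)_+$ whenever $v/\lambda$ is an integer. The right side is convex in $v$, with right derivative $-\mathcal N(v)/(\lambda n)$. Therefore $\mathcal A$ is convex, and $\mathcal N(v)/(\lambda n)\to-\mathcal A'(v)$ wherever $\mathcal A$ is differentiable. By (20), the Laplace transform of $-\mathcal A'$ is the integral in (18), which we call $\mathcal I(q)$.

It remains to expand $\mathcal I$ for large $q$. Write
$$H_q(x)=x^q\int_0^\infty y^{q-1}e^{-y^2+2xy/\sqrt\pi}\,dy.$$
The integrand is uniformly log-concave, with mode $\sqrt{q/2}+O(1)$, so its mean is also $\sqrt{q/2}+O(1)$. Thus $(\ln H_q)'(x)=q/x+\sqrt{2q/\pi}+O(1)$, uniformly for $x\le\ell$. Laplace's method at $x=\ell$ gives
$$q\,\mathcal I(q)=\ell g(\ell)\Big[1-\ell\sqrt{2/(\pi q)}+O(1/q)\Big].$$
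So $-\mathcal A'(0+)=\ell g(\ell)$. Setting $\mathbb P(\Lambda>v)=-\mathcal A'(v+)/(\ell g(\ell))$ defines a probability law that satisfies (18). Since $\mathbb Ee^{-q\Lambda}\sim\ell\sqrt{2/(\pi q)}$, Karamata's Tauberian theorem [11] yields (19). ∎

A histogram of laminar lengths decaying with exponent $\beta$ has a cumulative count growing with exponent $1-\beta$. Equation (19) therefore identifies $\beta=1/2$ for lengths that are a small fixed fraction of $1/\lambda$. Neither $\beta=3/2$ nor $\beta=1$ holds in this limit. The value $\beta\simeq1$ of [3] may reflect a crossover from much shorter phases, which Theorem 4 does not describe.

## V. Summary

Near the synchronization threshold of coupled Ulam maps, the slow transversal dynamics consists of steady exponential growth or decay, interrupted by contractions when the mean field passes close to the critical point. We have proved that the inverse squared amplitude follows a linear equation driven by stable noise. This gives the relaxation law on both sides of the threshold, algebraic synchronization at the threshold, and the distributions of distances and laminar phases beyond it.

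The results concern orbits starting near the SM at fixed lattice size. For $\lambda\ne0$ they cover times up to $|\lambda|^{-1-\gamma}$, and make no assertion about the attractor at infinite time. Couplings that violate (H), such as uniform global coupling with $N\ge3$, remain open.
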